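\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{sublemma}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}

\begin{document}

\begin{abstract}
Campbell, Grace, Oxley, and Whittle showed that exactly ten simple matroids are minor-minimal with the property that two independent sets do not cover the ground set. We give a short proof of their theorem. Enlarging a flat one rank at a time produces a cocircuit with at most four elements. It follows that eight of the ten matroids are built from copies of $U_{2,4}$ and $M(K_4)$, and that the other two are determined by their triangles. The same method shortens the classification, by the same authors, of the density-critical matroids of density at most $\tfrac94$.
\end{abstract}

\title{On small cocircuits in density-critical matroids}
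\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For matroid terms not defined here, see Oxley~\cite{JGO11}. Call a matroid \emph{coverable} if its ground set is the union of two independent sets. In a coverable matroid, $|X|\le 2r(X)$ for every set $X$. Edmonds~\cite{JE65} proved the converse, although we shall not need it. An \emph{obstruction} is a simple matroid that is not coverable, but all of whose simple proper minors are.

Campbell, Grace, Oxley, and Whittle~\cite[Theorem~1.3]{CGOW} found all of the obstructions. In their list, $P(M_1,M_2)$ is a parallel connection, and $O_7$ is obtained from $M(K_4)$ by adding a point freely to a $3$-point line. The rank-$3$ matroid $P_7$ has seven points, and its non-trivial lines are three $3$-point lines through a point $p$ and two disjoint $3$-point lines avoiding $p$.

\begin{theorem}\label{main}
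The obstructions are $U_{2,5}$, $O_7$, $F_7^-$, $F_7$, $P(U_{2,4},U_{2,4})$, $P(U_{2,4},M(K_4))$, $P(M(K_4),M(K_4))$, $M(K_5\del e)$, $P_7$, and $M^*(K_{3,3})$.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem. The proof in \cite{CGOW} starts from the fact that each element of an obstruction is in two triangles. It follows a path of triangles to a wheel or whirl of arbitrary rank, attaches a second path of triangles, and analyses the ways in which that path can end.

We start from the same fact, but we grow flats. Contracting a non-empty proper flat of an obstruction always creates a parallel pair, so the flat can be enlarged by two or more elements at the cost of one unit of rank. Repeating this leads to a hyperplane with a small complement. If we begin with a point, the complement has at most four elements. If we begin with a copy of $U_{2,4}$ or $M(K_4)$, it has at most three, and so meets a second such copy. Thus we need no wheels, whirls, or paths of triangles. The small cocircuit also allows us to avoid general results such as the theorem of Mizell and Oxley~\cite{MO25} on the unavoidable minors of simple matroids whose cocircuits all have at least four elements.

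The \emph{density} $d(M)$ of a matroid $M$ is $|E(\si(M))|/r(M)$, or $0$ if $r(M)=0$. If every proper minor of $M$ has smaller density, then $M$ is \emph{density-critical}. Let $M_{18}$ be the cycle matroid of the graph formed by gluing a copy of $K_4$ onto each edge of a triangle. Our method also shortens the proof of the other classification theorem of Campbell et al.~\cite[Theorem~1.9]{CGOW}.

\begin{theorem}\label{nine}
The non-empty density-critical matroids of density at most $\tfrac94$ are the following:
\begin{itemize}
\item[(i)] $U_{1,1}$, of density $1$, and, for each $n\ge1$, the matroids built from $n$ triangles by parallel connections, of density $\tfrac{2n+1}{n+1}$;
\item[(ii)] $U_{2,4}$ and $M(K_4)$, of density $2$;
\item[(iii)] $P(M(K_4),M(K_4))$, of density $\tfrac{11}{5}$, and $P(U_{2,4},M(K_4))$, $M(K_5\del e)$, and $M^*(K_{3,3})$, of density $\tfrac94$;
\item[(iv)] $M_{18}$, of density $\tfrac94$.
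\end{itemize}
\end{theorem}

The proof of Theorem~\ref{nine} in \cite{CGOW} gives a second route to the obstructions of rank at least four, using connectivity and an induction on contractions. Our proof of Theorem~\ref{main} needs neither of these. It is contained in Sections~\ref{prelim} and~\ref{ten}, while Section~\ref{dense} concerns only Theorem~\ref{nine}.

\section{Preliminaries}\label{prelim}

This section collects the three lemmas that we need. For a set $X$ in a matroid $M$, let
$$\delta(X)=2r(X)-|X|,$$
and let $\delta(M)=\delta(E(M))$. The function $\delta$ is submodular. Sets $X$ and $Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$.

A \emph{brick} is a set $K$ such that $M|K$ is isomorphic to $U_{2,4}$ or $M(K_4)$. Bricks are coverable and have $\delta=0$, and no brick properly contains another. A non-empty proper flat of a brick is a point or a triangle, with $\delta=1$, or a $2$-point line, with $\delta=2$. In a simple matroid, two triangles that share two elements form a copy of $U_{2,4}$, while four triangles that span a plane and meet pairwise in six distinct points form a copy of $M(K_4)$.

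The first lemma is the key to our proof.

\begin{lemma}\label{grow}
Let $M$ be a simple matroid such that $M/F$ is non-simple for every non-empty proper flat $F$. Then, for each such $F$,
\begin{itemize}
\item[(i)] some flat $F'$ containing $F$ has $r(F')=r(F)+1$ and $\delta(F')\le\delta(F)$; and
\item[(ii)] some cocircuit disjoint from $F$ has at most $2+\delta(F)-\delta(M)$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
As $M/F$ is loopless, it has a parallel pair $\{a,b\}$, and $\cl(F\cup\{a,b\})$ satisfies (i). Iterating (i), we reach a hyperplane $H$ containing $F$ with $\delta(H)\le\delta(F)$. Its complement has $2+\delta(H)-\delta(M)$ elements.
\end{proof}

The next observation is a weak form of \cite[Lemma~4.6]{CGOW}.

\begin{lemma}\label{triad}
In a simple matroid, let $C$ be a cocircuit with $|C|\le3$. If each element of $C$ is in at least two triangles, then $C$ meets a brick.
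\end{lemma}

\begin{proof}
We may assume that $C$ meets no copy of $U_{2,4}$, so two triangles that meet $C$ share at most one element. By orthogonality, each such triangle has at least two elements in $C$. Thus the two triangles through an element $a$ of $C$ have the form $\{a,b,z\}$ and $\{a,c,y\}$, where $C=\{a,b,c\}$ and $r(C)=3$. The second triangle through $b$ is then $\{b,c,x\}$ for a sixth element $x$. Now $\{x,y,z\}$ lies in $\cl(C)-C$, a flat of rank at most two. Hence it is a triangle, and the six elements form a copy of $M(K_4)$.
\end{proof}

To name the matroids that we find, we use a standard result of Brylawski~\cite{THB75} (see also \cite[Proposition~11.4.15]{JGO11}). We apply it only when $T$ is a point, in which case it gives an ordinary parallel connection, or when $T$ is a triangle of $M(K_4)$.

\begin{lemma}\label{glue}
Let $M$ be a simple matroid on $X\cup Y$, and let $T=X\cap Y$. If $T$ is a modular flat of $M|X$ and $r(X)+r(Y)=r(M)+r(T)$, then $M$ is the generalized parallel connection of $M|X$ and $M|Y$ across $T$.
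\end{lemma}

\section{The ten obstructions}\label{ten}

We now prove the main theorem. The inequalities in \ref{size} and the two-triangle argument in \ref{two} are taken from \cite[Section~3]{CGOW}. These two assertions are our only uses of minimality.

\setcounter{theorem}{1}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be an obstruction with ground set $E$. Its proper restrictions are coverable, and adding one element lowers $\delta$ by at most one. This gives the following.

\begin{sublemma}\label{size}
$\delta(X)\ge0$ for every proper subset $X$ of $E$, and $\delta(M)\ge-1$.
\end{sublemma}

Next we verify the hypotheses of Lemmas~\ref{grow} and~\ref{triad}.

\begin{sublemma}\label{two}
$M/F$ is non-simple for every non-empty proper flat $F$. Moreover, each element of $M$ is in at least two triangles.
\end{sublemma}

The union of an independent set of $M|F$ and an independent set of $M/F$ is independent in $M$. As $M|F$ is coverable, $M/F$ is not, so $M/F$ is non-simple. In particular, since $r(M)\ge2$, each element $e$ is in a triangle $\{e,f,g\}$. If $e$ is in no other triangle, then $M/e\del f$ is simple, so it is covered by independent sets $A$ and $B$ with $g\in A$. In $M$, the set $A\cup f$ has the same size and closure as the independent set $A\cup e$. Thus $A\cup f$ and $B\cup e$ are independent sets covering $M$. This contradiction proves \ref{two}.

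Call a flat \emph{tight} if it is non-empty and proper and has $\delta=0$. By \ref{size}, every non-spanning brick is a tight flat. By Lemma~\ref{grow}(ii), each tight flat avoids a cocircuit with at most three elements, so Lemma~\ref{triad} gives the following.

\begin{sublemma}\label{another}
For each tight flat $F$, some brick is not contained in $F$.
\end{sublemma}

We need one more fact about tight flats.

\begin{sublemma}\label{meet}
Every two tight flats meet.
\end{sublemma}

Suppose $X$ and $Y$ are disjoint tight flats, with $X$ maximal. They are skew, for otherwise $\delta(X\cup Y)\le-2$. As $r(Y)\ge2$, the flat $X$ is not a hyperplane. So Lemma~\ref{grow}(i) and \ref{size} give a tight flat $X\cup\{a,b\}$ of rank $r(X)+1$. This flat meets $Y$, by maximality, and does so in only one element, by skewness. Say $a\in Y$ and $b\notin Y$. Then $\delta(X\cup Y\cup b)=-1$, so $E=X\cup Y\cup b$. Each triangle through $b$ therefore has one element in $X$ and one in $Y$. The latter is in $\cl(X\cup b)$, so it is $a$. But two triangles $\{b,a,x\}$ and $\{b,a,x'\}$ put $b$ in $\cl(\{x,x'\})$, and hence in $X$. Thus \ref{meet} holds.

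We now consider three cases.

\medskip\noindent
\emph{Case 1: $M$ has a spanning brick $K$.}
As $M|K$ is coverable, \ref{size} gives $E=K\cup e$ for some $e\notin K$. If $M|K\cong U_{2,4}$, then $M\cong U_{2,5}$. Suppose $M|K\cong M(K_4)$. The lines of $M|K$ that span $e$ are pairwise disjoint, and each $3$-point line of $M(K_4)$ meets every other line. Since $e$ is in two triangles, the lines spanning $e$ are a single $3$-point line, or two of the $2$-point lines, or all three $2$-point lines. Accordingly, $M$ is $O_7$, $F_7^-$, or $F_7$.

\medskip\noindent
\emph{Case 2: $M$ has a brick, but no spanning brick.}
Every brick is a tight flat. By \ref{another} and \ref{meet}, there are distinct bricks $K$ and $L$ that meet. Their intersection $T$ is a non-empty proper flat of each, so
$$-1\le\delta(K\cup L)\le\delta(K)+\delta(L)-\delta(T)=-\delta(T)\le-1.$$
Equality holds throughout. Hence $K\cup L=E$ and $r(K)+r(L)=r(M)+r(T)$. Moreover, either $T$ is a point, or $T$ is a triangle and both bricks are copies of $M(K_4)$. By Lemma~\ref{glue}, $M$ is $P(U_{2,4},U_{2,4})$, $P(U_{2,4},M(K_4))$, $P(M(K_4),M(K_4))$, or $M(K_5\del e)$.

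\medskip\noindent
\emph{Case 3: $M$ has no brick.}
Every triangle is now a flat, so $r(M)\ge3$.

Suppose $r(M)=3$. By Lemma~\ref{triad}, the complement of a triangle has at least four elements, so $|E|=7$. As $3$ does not divide $14$, some element $p$ is in three triangles. Each other element is in a triangle avoiding $p$, and such a triangle meets all three triangles through $p$. If two triangles avoiding $p$ shared an element $a$, then they would form a copy of $M(K_4)$ with the two triangles through $p$ that avoid $a$. Thus the triangles avoiding $p$ partition $E-p$, and $M\cong P_7$.

Suppose $r(M)\ge4$. By \ref{another}, there are no tight flats, so each plane has at most five elements. Hence
\begin{itemize}
\item[$(*)$] the union of two intersecting triangles is a plane, and every other triangle meets this plane in at most one element.
\end{itemize}
Applying Lemma~\ref{grow}(ii) to a point gives a cocircuit $C$ with $|C|\le4$. An element $a$ of $C$ is in triangles $\{a,b,w\}$ and $\{a,d,z\}$ with $b,d\in C$. By $(*)$ and orthogonality, $C$ has a fourth element $c$ outside their union, and there are triangles $\{b,c,x\}$ and $\{d,c,y\}$. The eight elements named so far are distinct and are spanned by $C$, so $\delta(\cl(C))\le0$. As there are no tight flats, $C$ spans $M$. Thus $r(M)=4$ and $|E|\le9$.

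By $(*)$, a second triangle through $w$ avoids $a$, $b$, $c$, $d$, $x$, and $z$, so it is $\{w,y,t\}$ for a ninth element $t$. Symmetrically, $\{z,x,t\}$ is a triangle. So the rows and columns of
$$\begin{matrix}a&b&w\\ d&c&y\\ z&x&t\end{matrix}$$
are triangles. This is the familiar grid for $M^*(K_{3,3})$ (compare \cite[Corollary~4.7]{CGOW} and \cite[Section~2]{MO25}). To check this, note that any four elements include two in a row and two in a column, and so span that row and that column. By $(*)$, four elements are therefore dependent exactly when they lie in the union of a row and a column. Viewing the rows and columns as the vertices of $K_{3,3}$, these are exactly the sets of four edges that contain a bond. Hence $M\cong M^*(K_{3,3})$.

\medskip
It remains to show that each listed matroid $M$ is an obstruction. It has $2r(M)+1$ elements, so it is not coverable. By what we have proved, it suffices to show that no listed matroid $N$ is a proper minor of $M$. Each element $e$ of $M$ is in two triangles, so $\si(M/e)$ has at most $2(r(M)-1)$ elements. Counting elements now gives $r(N)\le r(M)-2$. The listed matroids of rank at least four are ternary, so $N\not\cong U_{2,5}$. Thus $r(N)=3$ and $M\cong P(M(K_4),M(K_4))$. But then $N$ is graphic, so it has at most six elements, a contradiction.
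\end{proof}

\section{The density-critical matroids of density at most $\frac94$}\label{dense}

This section deduces Theorem~\ref{nine}. Below density two, Lemma~\ref{grow} replaces the tree decomposition used in \cite{CGOW}. The argument that isolates $M_{18}$ is a shortened form of that in \cite[Lemmas~4.8--4.10]{CGOW}, and its plan is due to those authors.

We use two classical results. Dirac~\cite{GAD60} proved that a simple graphic matroid of rank $s\ge1$ with no $M(K_4)$-minor has at most $2s-1$ elements. Tutte~\cite{WTT66} (see also \cite[Theorem~4.3.1]{JGO11}) proved that, for each element $e$ of a connected matroid $N$, at least one of $N\del e$ and $N/e$ is connected. Part (i) of the next lemma is \cite[Corollary~4.2]{CGOW}, which we reprove.

\begin{lemma}\label{link}
Let $X$, $Y$, and $Z$ be non-empty sets in a simple connected matroid $N$, with $|X\cap Y|\le2$. Then
\begin{itemize}
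\item[(i)] $N|Z$ is a spanning restriction of a simple connected minor of $N$; and
\item[(ii)] $N$ has a simple minor $N'$ with $r(N')<r(X)+r(Y)$ and $\delta(N')<\delta(X)+\delta(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a minimal connected minor having $N|Z$ as a restriction. It is simple and, by Tutte's result, it has no element outside the closure of $Z$. This proves (i).

If $X$ and $Y$ meet, then $\delta(X\cap Y)\ge1$, so $N|(X\cup Y)$ satisfies (ii). It also does so if $X$ and $Y$ are disjoint but not skew. Suppose they are skew. By (i), we may assume that $X\cup Y$ spans $N$. As $N$ is connected, some element $g$ is outside $\cl(X)\cup\cl(Y)$. Contracting $g$ preserves $N|X$ and $N|Y$ and lowers $r(X\cup Y)$ by one. By submodularity, it creates at most one parallel pair in $X\cup Y$. So $\si((N/g)|(X\cup Y))$ satisfies (ii).
\end{proof}

\stepcounter{theorem}

\begin{proof}[Proof of Theorem~\ref{nine}]
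Let $M$ be density-critical, and hence simple, with density $d\le\tfrac94$. We may assume that $r(M)\ge2$. A non-empty proper flat $F$ has $|F|<d\,r(F)$, so $M/F$ has more than $d\,r(M/F)$ elements and is non-simple. Thus Lemma~\ref{grow} applies, $M$ is connected, and each element $e$ is in a triangle. If $d\ge2$, then $e$ is in two triangles, for otherwise $\si(M/e)$ has $|E(M)|-2$ elements and so has density at least $d$.

Suppose $d<2$. We use the following observation.

\begin{sublemma}\label{low}
If $N$ is simple, $\delta(N)=1$, and all minors of $N$ have density less than two, then $N$ is density-critical.
\end{sublemma}

Indeed, $d(N)=2-1/r(N)$. A proper minor of the same rank has fewer elements, and one of smaller positive rank $s$ has density at most $2-1/s$.

Applied to a point, Lemma~\ref{grow}(ii) gives a cocircuit $C$ of $M$ with $|C|\le3-\delta(M)\le2$. As $C$ meets a triangle, it lies in that triangle, $|C|=2$, and $\delta(M)=1$. By Lemma~\ref{glue}, $M$ is a parallel connection of this triangle and $M\del C$. By \ref{low}, $M\del C$ is density-critical, so, by induction, $M$ is listed in (i).

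If $d=2$, then Lemmas~\ref{grow}(ii) and~\ref{triad} show that $M$ has a brick. This has density two, so it is all of $M$.

If $d>2$ and $r(M)\le7$, then $d=2+1/r(M)$, so no proper minor of $M$ has density exceeding two. As $M$ is not coverable, it has an obstruction as a minor. By Theorem~\ref{main}, this minor is $M$ itself, and $M$ is listed in (iii).

We may now assume that $d>2$ and $r(M)\ge8$. Each simple proper minor $N$ of $M$ has density less than $\tfrac94$, so
\begin{equation}\label{sparse}
\delta(N)\ge0\ \text{ if } r(N)\le4,\qquad\text{and}\qquad \delta(N)\ge-1\ \text{ if } r(N)\le8.
\end{equation}
It follows that, in every simple minor of $M$, bricks are flats, distinct bricks share at most one element, and disjoint bricks are skew.

\begin{sublemma}\label{disjoint}
If a simple connected minor of $M$ has three distinct bricks $B_1$, $B_2$, and $B_3$, then they are disjoint copies of $M(K_4)$.
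\end{sublemma}

Applying Lemma~\ref{link}(ii) to any two of the bricks shows, by (\ref{sparse}), that both have rank three. If, say, $B_1$ meets $B_2$, then applying it to $B_1\cup B_2$ and $B_3$ gives a simple minor of rank at most seven with $\delta\le-2$. This contradicts (\ref{sparse}), so \ref{disjoint} holds.

\begin{sublemma}\label{three}
If a simple connected minor $N$ of $M$ has three distinct bricks, then $N=M\cong M_{18}$.
\end{sublemma}

Let $Z$ be the union of these bricks $B_1$, $B_2$, and $B_3$, so $|Z|=18$. Suppose $r(Z)=9$. By Lemma~\ref{link}(i), we may assume that $Z$ spans $N$. For each $g\notin Z$, the matroid $(N/g)|Z$ is non-simple by (\ref{sparse}), so $g$ is in a triangle that joins two of the three bricks. As $N$ is connected, we may assume that some $g$ joins $B_1$ to $B_2$ in this way, and some $h$ joins $B_2$ to $B_3$. Since $g$ is in neither $\cl(B_1)$ nor $\cl(B_2\cup B_3)$, the matroid $\si((N/g)|(Z\cup h))$ is connected and has three bricks, two of which meet. This contradicts \ref{disjoint}.

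Thus $r(Z)\le8$, and (\ref{sparse}) gives $M=N=N|Z$ and $r(M)=8$. Now $M/B_3$ has a parallel pair $\{x,y\}$, where, by skewness, we may take $x\in B_1$ and $y\in B_2$. In $M/x$, the brick $B_3$ spans $y$, so, by (\ref{sparse}), $y$ is parallel to some $z\in B_3$. Hence $\{x,y,z\}$ is a triangle of $M$. Adjoining $B_1$, $B_2$, and $B_3$ to it in turn raises the rank by at most two each time, and hence by exactly two. Three applications of Lemma~\ref{glue} now prove \ref{three}.

\begin{sublemma}\label{all}
Let $N$ be a simple minor of $M$ in which each element is in at least two triangles. Then each element of $N$ is in a brick.
\end{sublemma}

Let $N$ be a minimal counterexample, let $e$ be in no brick, and let $N'=\si(N/e)$. A point of $N'$ corresponds to a line $L$ of $N$ through $e$, and $|L|\le3$. There are distinct triangles $T_1$ and $T_2$, other than $L$, that meet $L-e$. Neither spans $e$, so each gives a triangle of $N'$ through our point. Suppose they give the same triangle. Then $T_1\cup T_2\cup e$ has rank three, so $T_1$ meets $T_2$ by (\ref{sparse}). Also, each element of $T_1-T_2$ is in a triangle with $e$ and an element of $T_2-T_1$. Hence $T_1$ and $T_2$ span different lines, and $T_1\cup T_2\cup e$ is a copy of $M(K_4)$, a contradiction. So each element of $N'$ is in two triangles and therefore, by minimality, in a brick.

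Let $D$ be a component of $N'$. By \ref{three}, $D$ is a brick or the union of two intersecting bricks. In the latter case, $r(D)=5$ and $|D|=11$ by (\ref{sparse}). Let $D^+=\cl_N(D\cup e)$. As $D^+-e$ is a component of $N/e$, every triangle of $N$ that meets $D^+-e$ lies in $D^+$.

Suppose that $D$ is a brick and that $D^+$ contains a triangle $L$ through $e$. Then $|D^+|=|D|+2$ by (\ref{sparse}). Some hyperplane of $N|D^+$ contains $e$ and omits at most three elements: take $L$ if $r(D^+)=3$, and otherwise take the plane spanned by $L$ and another triangle meeting $L-e$. By Lemma~\ref{triad}, $N|D^+$ has a brick $K$. This is a flat avoiding $e$, so it remains a brick in $N/e$, and hence $N|K\cong N'|D$. Thus $D^+-K$ is a cocircuit $\{e,f\}$ of $N|D^+$. Every triangle through $f$ then contains $e$, so $e$ is in a copy of $U_{2,4}$, a contradiction.

Each of two triangles through $e$ therefore lies in a set $D^+$ with $|D|=11$. If these two sets coincide, we obtain at least $14$ elements of rank $6$. If not, we obtain at least $25$ elements of rank $11$. Both densities exceed $\tfrac94$, so \ref{all} holds.

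By \ref{all}, $E(M)$ is a union of bricks. As $r(M)\ge8$, there are at least three of them, so $M\cong M_{18}$ by \ref{three}.

Conversely, the matroids in (i) and (ii) are density-critical by Dirac's bound and \ref{low}, and those in (iii) are density-critical by Theorem~\ref{main}. For $M_{18}$, it suffices to bound $d(M_{18}/I)$ when $I$ is non-empty and independent and $s=r(M_{18}/I)\ge1$. Suppose $I$ avoids exactly $k$ of the three bricks. From each of these $k$ bricks, delete an element outside the central triangle. After contracting $I$, we have a graph in which three proper minors of $K_4$ are glued, along edges or vertices, to what remains of that triangle. This graph has no $K_4$-minor, so $\si(M_{18}/I)$ has at most $2s-1+k$ elements. Now $k\le2$, and if $k=2$, then $|I|\le3$ and $s\ge5$. Hence $d(M_{18}/I)\le\tfrac{11}{5}<\tfrac94$, which completes the proof.
\end{proof}

\end{document}
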